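\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator*{\avg}{avg}

\title[Strict comparison for nonamenable linear groups]{Strict comparison for all nonamenable linear groups\\ and for minimal crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reduced $C^*$-algebra of a nontrivial countable linear group with trivial amenable radical is simple (Poznansky) and selfless (Vigdorovich). We allow an arbitrary amenable radical. For every countable nonamenable linear group, every quotient of every reduced twisted group $C^*$-algebra has strict comparison for full elements. Every simple quotient is pure, is either purely infinite or of stable rank one, and is completely selfless if it has a unique trace. The same conclusions hold for the reduced crossed product of every minimal action of a nontrivial $C^*$-simple linear group on a compact metrizable space. This last result is new already for free groups.
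\end{abstract}
\maketitle

\section{Introduction}

Groups are countable and discrete, apart from algebraic groups. For a unital $C^*$-algebra $A$, let $T(A)$ be its set of tracial states. For $a,b\in M_\infty(A)_+$ we write $a\precsim b$ for Cuntz subequivalence, and put $d_\tau(a)=\lim_k(\tau\otimes\mathrm{Tr})(a^{1/k})$. We say that $A$ has \emph{strict comparison for full elements} if
\[
b\text{ full and } d_\tau(a)<d_\tau(b)\text{ for all }\tau\in T(A)\quad\Longrightarrow\quad a\precsim b .
\]
For simple $A$ this is strict comparison by traces. The algebra $A$ is \emph{pure} if its Cuntz semigroup is almost unperforated and almost divisible. A pair $(A,\tau)$ is \emph{selfless} \cite{Ro1} if its diagonal embedding into an ultrapower extends to a state-preserving embedding of a reduced free product $(A,\tau)*(C,\psi)$ with $C\ne\mathbb C$. \emph{Complete selflessness} is a strengthening due to Ozawa \cite{Oz}.

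\subsection*{Previous results}
Poznansky \cite{Po} showed that, for a linear group $\Gamma$, simplicity of $C^*_r(\Gamma)$ and uniqueness of its trace are each equivalent to triviality of the amenable radical. Another proof is in \cite{BKKO}. Following \cite{AGKP,Oz}, Vigdorovich \cite{Vi} obtained the strongest known form of this theorem. A nontrivial linear group with trivial amenable radical has Ozawa's property PHP, so its reduced $C^*$-algebra is completely selfless. In particular that algebra is pure and has stable rank one. Twisted algebras, and groups with a \emph{finite} radical, are treated in \cite{RTV,FKOP}.

Much less is known for crossed products $C(X)\rtimes_rQ$ by minimal actions of such groups. Pure infiniteness is known for amenable, topologically free actions of groups with paradoxical towers \cite{GGKN}. Stable rank one is known for generic actions in two classes of Cantor actions of free groups \cite{BGK}. Certain boundary actions and nonfaithful actions are treated in \cite{FKOP}. Most recently, Bell \cite{Be1} proved complete selflessness when $Q$ has PHP, $X$ is the Cantor set, and the action is minimal, uniquely ergodic and has dynamical comparison. Dynamical comparison can fail for minimal actions \cite{BP}.

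\subsection*{New results}
Say that a simple unital $C^*$-algebra $A$ \emph{satisfies} (R) if all of the following hold.
\begin{itemize}
\item[(R1)] $A$ is pure.
\item[(R2)] If $T(A)=\varnothing$, then $A$ is purely infinite. Otherwise $A$ has strict comparison by traces and stable rank one.
\item[(R3)] If $T(A)=\{\tau\}$, then $(A,\tau)$ is completely selfless.
\end{itemize}

\begin{mainthm}\label{A}
Let $\Gamma$ be a nonamenable linear group over any field, let $\sigma\in Z^2(\Gamma,\mathbb T)$, and let $B$ be $C^*_r(\Gamma,\sigma)$ or any nonzero quotient of it. Then $B$ has strict comparison for full elements. If $B$ is simple, it satisfies \textup{(R)}.
\end{mainthm}

Nothing is assumed about the amenable radical. For example, the theorem applies to $\mathbb Z^n\rtimes\Lambda$ and $\mathbb Z[t^{\pm1}]^n\rtimes\Lambda$ for every nonamenable group $\Lambda$ of invertible matrices over the ring in question.

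Since an amenable group has $\mathbb C$ as a quotient of its reduced $C^*$-algebra, we get a companion to Poznansky's characterization: \emph{a linear group is nonamenable if and only if every simple quotient of its reduced $C^*$-algebra is pure.} Also, for nonamenable linear $\Gamma$, the algebra $C^*_r(\Gamma,\sigma)$ is selfless if and only if it is simple with a unique trace.

\begin{mainthm}\label{B}
Let $Q$ have property PHP; for instance, let $Q$ be a nontrivial linear group with trivial amenable radical. For every minimal action of $Q$ on a compact metrizable space $X$, the algebra $C(X)\rtimes_rQ$ satisfies \textup{(R)}.
\end{mainthm}

Here tracial states correspond to invariant probability measures. We assume nothing about freeness, amenability, dimension, dynamical comparison or the number of invariant measures.

Both theorems follow from one criterion. Let $A$ be a reduced twisted crossed product of a unital algebra $D$ by $Q$, with canonical expectation $E\colon A\to D$. Call $b\in M_n(A)_+$ \emph{$E$-full} if $E(v^*bv)$ is invertible for some column $v\in A^n$. This is clearly necessary for $1\precsim b$.

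\begin{mainthm}\label{C}
Suppose that $Q$ has PHP and $D$ is separable.
\begin{enumerate}
\item If $a,b\in M_\infty(A)_+$, $b$ is $E$-full, and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, then $a\precsim b$.
\item If every full element of $M_\infty(A)_+$ is $E$-full, then every nonzero quotient of $A$ has strict comparison for full elements.
\item If every nonzero element of $A_+$ is $E$-full, then $A$ is simple and satisfies \textup{(R)}.
\end{enumerate}
\end{mainthm}

Section \ref{sharp} shows that linearity cannot be dropped from Theorem \ref{A}, and that ``$E$-full'' cannot be weakened to ``full'' in Theorem \ref{C}(1). We do not prove that a nonsimple $C^*_r(\Gamma)$ is itself pure. For general nonamenable groups that is false \cite{Be2}.

\subsection*{Method}
Ozawa's construction \cite{Oz} yields approximately semicircular elements whose covariance averages automorphisms of $D$ over which one has no control. The papers \cite{FKOP,GJKPR,Be1} impose hypotheses on the action to deal with this. Our first new step, Proposition \ref{semi}, normalizes the covariance for an arbitrary action by using a quadratic expression in Ozawa's elements. We then pass from traces to comparison in the manner of Haagerup and Thorbj{\o}rnsen \cite{HT}.

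The second new step, Proposition \ref{fullE}, verifies $E$-fullness for linear groups using random signs. It rests on the fact that exponentially many conjugates of an element of the radical are described by polynomially many parameters. We use Vigdorovich's theorem as an input, for the quotient of $\Gamma$ by its radical.

\section{The setting}\label{setting}

\subsection*{Property PHP}
We use Ozawa's property in the following form. For every finite $F\subset Q$ and $\delta>0$ there are arbitrarily large $n$, elements $t_1,\dots,t_n\in Q$, and sets $C_i^\pm\subset Q$ with $C_i^+\cap t_iC_i^-=\varnothing$, such that:
\begin{itemize}
\item[(P1)] the sets $gC_i^+$, $gC_i^-$ ($g\in F$, $1\le i\le n$) are pairwise disjoint;
\item[(P2)] each point of $Q$ lies in at most $\delta\sqrt n$ of the sets $Q\setminus t_i^{-1}C_i^+$, and in at most $\delta\sqrt n$ of the sets $Q\setminus t_iC_i^-$.
\end{itemize}
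In the notation of \cite[\S8]{Oz}, $C_i^+=C_i$ and $C_i^-=t_i^{-1}(Q\setminus D_i)$. A PHP group is nontrivial and $C^*$-simple, hence infinite and ICC. From now on $Q$ has PHP.

\subsection*{Crossed products}
We use only the following facts about $A$, and call such data a \emph{$Q$-system}. The algebra $A$ is separable and unital, and $E\colon A\to D$ is a conditional expectation onto a unital subalgebra. There are unitaries $u_g$ ($g\in Q$) such that $A=\overline{\operatorname{span}}\bigcup_gDu_g$ and
\[
u_1=1,\qquad u_gDu_g^*=D,\qquad u_gu_hu_{gh}^*\in D,\qquad E(u_g)=0\quad(g\neq1).
\]
Finally, $A$ acts faithfully on the Hilbert $D$-module $L^2(A,E)=\bigoplus_gu_gD$.

Let $\cB\supset A$ be the algebra of adjointable operators on this module. For $C\subset Q$ let $P_C\in\cB$ be the projection onto $\bigoplus_{g\in C}u_gD$. It commutes with $D$, and $u_gP_Cu_g^*=P_{gC}$. Also $E(u_gxu_g^*)=u_gE(x)u_g^*$. An element of $\sum_{g\in F}Du_g$ is said to be \emph{supported in $F$}.

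Given PHP data with $1\in F$, put
\[
u_i^+=u_{t_i},\qquad u_i^-=u_{t_i}^*,\qquad P_i^\pm=P_{C_i^\pm},\qquad q_i^\pm=1-(u_i^\pm)^*P_i^\pm u_i^\pm .
\]
The projections $q_i^\pm$ correspond to the sets in (P2). For $a$ supported in $F$ we therefore have, with matching signs,
\begin{equation}\label{php}
P_i^\pm aP_j^\pm=\delta_{ij}E(a)P_i^\pm,\qquad
\Big\|\sum_iq_i^\pm\Big\|\le\delta\sqrt n,\qquad
u_i^+=P_i^+u_i^++(P_i^-u_i^-)^*+q_i^-u_i^+q_i^+ .
\end{equation}

\begin{lemma}\label{limits}
For $x,y\in A$ we have $E(xu_gy)\to0$ as $g\to\infty$. There is a sequence $g\to\infty$ along which also $E\big(y^*u_g^*(x-E(x))u_gy\big)\to0$ for all $x,y\in A$.
\end{lemma}

\begin{proof}
Centralizers of nontrivial elements have infinite index. By B.~H.~Neumann's lemma, finitely many of their cosets cannot cover $Q$. So there is a sequence along which $g^{-1}hg\to\infty$ for every $h\ne1$. For finitely supported $x,y$, both expressions are eventually zero. The general case follows by approximation.
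\end{proof}

The next lemma is the usual Powers averaging argument; compare \cite{BK}.

\begin{lemma}\label{powers}
Every $E$-full element is full, and $\tau=\tau\circ E$ for all $\tau\in T(A)$. Every maximal ideal $I$ of $A$ satisfies $E(I)\subset I$, so $A/I$ is again a $Q$-system.
\end{lemma}

\begin{proof}
If $x$ is supported in $F$ and $E(x)=0$, then $x=(1-P_i^+)x+P_i^+x(1-P_i^+)$. By \eqref{php} and Cauchy--Schwarz,
\[
\Big\|\frac1n\sum_iu_{t_i}^*xu_{t_i}\Big\|\le2\|x\|(\delta/\sqrt n)^{1/2}.
\]
Thus for every $x\in A$, averages of conjugates of $x-E(x)$ can be made arbitrarily small. This gives $\tau=\tau\circ E$. It also shows that $x\ge0$ is full whenever $E(x)$ is invertible, which gives the first assertion.

The set $J=\overline{E(I)}$ is an ideal of $D$ normalized by all $u_g$. If $J=D$, then $E(x)$ is invertible for some $x\in I$. Hence so is $E(x^*x)\ge E(x)^*E(x)$, and $I=A$, a contradiction. Therefore
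\[
\{x\in A:E(xu_g)\in J\text{ for all }g\}
\]
is a proper closed two-sided ideal. It contains $I$ and $J$, so $J\subset I$ by maximality. The induced representation of $A/I$ is faithful because $A/I$ is simple.
\end{proof}

\begin{lemma}\label{dense}
\begin{enumerate}
\item If $b\in M_n(A)_+$ is $E$-full, then it is $E$-full as an element of the $Q$-system $M_n(A)\supset M_n(D)$.
\item If $b\in A_+$ is $E$-full, there is $Y\in\overline{bA}$ with $E(Y^*Y)=1$. The elements $v\in\overline{bA}$ with $E(v^*v)$ invertible are dense in $\overline{bA}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying on the right by an element of $D$, we find a column $v_0$ with $E(v_0^*bv_0)=1$. For (1), put $V=(v_0u_{g_1},\dots,v_0u_{g_n})$. By Lemma \ref{limits}, the $g_i$ can be chosen successively so that $E(V^*bV)$ is close to $1_n$.

For (2), put $Y=b^{1/2}v_0$. If $z\in\overline{bA}$, $t>0$ and $v=z+tYu_g$, then $E(v^*v)\to E(z^*z)+t^2$ as $g\to\infty$.
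\end{proof}

\section{Semicircular elements with normalized covariance}

\begin{prop}\label{semi}
Let $s_1,\dots,s_m\in D$ be positive and invertible, let $\cF\subset A$ be finite, and let $\eps>0$. There are self-adjoint $y_j\in A$, operators $W_j\in\cB$, and completely positive maps $\Phi_j\colon D\to D$ such that
\[
\Phi_j(s_j)=1
\]
and, for all $i,j$ and all $a\in\cF$,
\[
\|y_j-W_j-W_j^*\|<\eps,\qquad
\|W_i^*aW_j-\delta_{ij}\Phi_j(E(a))\|<\eps,\qquad
\|P_{\{1\}}aW_j\|<\eps .
\]
\end{prop}

\begin{proof}
Put $\beta=\max_j\|s_j^{-1}\|^{1/2}$. The construction will give $\|W_j\|\le\beta$ and $\|\Phi_j\|\le\beta^2$. So we may assume that $\cF$ is supported in a finite set $F\ni1$.

Fix a large integer $N$, and take PHP data for $F$ and $\delta$ with $n\ge mN$. Below, $o(1)$ denotes an operator whose norm tends to $0$ as $\delta\to0$ with $N$ fixed. Choose $mN$ disjoint blocks $I\subset\{1,\dots,n\}$, each of size $\ell=\lfloor n/(mN)\rfloor\ge n/(2mN)$. Divide them into families $\mathcal I_1,\dots,\mathcal I_m$ of $N$ blocks each. For a block $I$ put
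\[
c_I=\frac1{\sqrt\ell}\sum_{i\in I}u_i^+\in A,\qquad
L_I^\pm=\frac1{\sqrt\ell}\sum_{i\in I}P_i^\pm u_i^\pm,\qquad
\eta_I^\pm(d)=\frac1\ell\sum_{i\in I}(u_i^\pm)^*du_i^\pm .
\]
The $L_I^\pm$ are contractions whose ranges are supported on disjoint subsets of $Q$. The $\eta_I^\pm$ are unital completely positive maps on $D$.

By \eqref{php} and Cauchy--Schwarz,
\begin{equation}\label{split}
\|c_I-L_I^+-(L_I^-)^*\|\le\ell^{-1/2}\Big\|\sum_iq_i^-\Big\|^{1/2}\Big\|\sum_iq_i^+\Big\|^{1/2}\le\delta\sqrt{2mN}.
\end{equation}
For $a$ supported in $F$, \eqref{php} also gives
\[
(L_I^\pm)^*aL_J^\pm=\delta_{IJ}\frac1\ell\sum_{i\in I}(u_i^\pm)^*E(a)u_i^\pm(1-q_i^\pm).
\]
Since the projections $q_i^\pm$ commute with $D$, it follows that
\begin{equation}\label{cov}
\|(L_I^\pm)^*aL_J^\pm-\delta_{IJ}\eta_I^\pm(E(a))\|\le\frac{\delta\sqrt n}{\ell}\|a\|\le2mN\delta\|a\|.
\end{equation}
In particular this holds uniformly on bounded subsets of $D$.

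For $I\in\mathcal I_j$ define $h_I=\eta_I^-(s_j)^{-1/2}\in D$, so that $\|h_I\|\le\beta$. Put
\[
y_I=c_I^*h_Ic_I-\eta_I^+(h_I),\qquad W_I=L_I^-h_IL_I^+,\qquad
\Phi_I(d)=\eta_I^+\big(h_I\,\eta_I^-(d)\,h_I\big).
\]
Then $y_I\in A$ is self-adjoint and $\Phi_I(s_j)=1$. Expand $c_I^*h_Ic_I$ using \eqref{split}. By \eqref{cov}, the term $(L_I^+)^*h_IL_I^+$ cancels $\eta_I^+(h_I)$ up to $o(1)$. Hence
\[
y_I=W_I+W_I^*+L_I^-h_I(L_I^-)^*+o(1).
\]
Applying \eqref{cov} first to $L^-$ and then to $L^+$ gives
\[
W_I^*aW_J=\delta_{IJ}\Phi_I(E(a))+o(1)\qquad(a\in\cF).
\]

Finally set
\[
y_j=N^{-1/2}\sum_{I\in\mathcal I_j}y_I,\qquad
W_j=N^{-1/2}\sum_{I\in\mathcal I_j}W_I,\qquad
\Phi_j=N^{-1}\sum_{I\in\mathcal I_j}\Phi_I .
\]
Because the ranges of the $L_I^-$ have disjoint supports, we have $\|W_j\|\le\beta$ and
\[
\Big\|N^{-1/2}\sum_{I\in\mathcal I_j}L_I^-h_I(L_I^-)^*\Big\|\le\frac\beta{\sqrt N},\qquad
\|P_{\{g\}}W_j\|\le\frac\beta{\sqrt N}\quad(g\in Q).
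\]
Note also that $P_{\{1\}}du_g=du_gP_{\{g^{-1}\}}$ for $d\in D$. All three estimates now follow by taking first $N$ large and then $\delta$ small.
\end{proof}

When we apply this proposition, $X\approx X'$ means that $\|X-X'\|$ can be made as small as we wish by the choice of its $\cF$ and $\eps$, all other data having been fixed beforehand.

\section{Comparison}

\begin{prop}\label{core}
Let $b\in A_+$ be $E$-full, let $z_1,\dots,z_m\in\overline{bA}$, and let $\kappa>\|\sum_jz_jz_j^*\|$. Then $(\sum_jz_j^*z_j-\kappa)_+\precsim b$.
\end{prop}

\begin{proof}
Put $p=\sum z_j^*z_j$ and $a=(p-\kappa)_+$. Choose $\kappa_0,\kappa_1$ with $\|\sum z_jz_j^*\|<\kappa_0<\kappa_1<\kappa$. By Lemma \ref{dense}(2) there are $v_j\in\overline{bA}$ such that $s_j=E(v_j^*v_j)$ is invertible and
\[
\Big\|\sum v_jv_j^*\Big\|<\kappa_0,\qquad\Big\|\sum v_j^*v_j-p\Big\|<\kappa-\kappa_1 .
\]
Apply Proposition \ref{semi} to the $s_j$, and put
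\[
x=\sum_jv_jy_j|v_j|\in\overline{bA},\qquad T=\sum_jv_jW_j|v_j|,\qquad S=\sum_j|v_j|W_jv_j^* .
\]
Since $\Phi_j(E(|v_j|^2))=1$, we have
\[
x\approx T+S^*,\qquad T^*T\approx\sum v_j^*v_j,\qquad S^*S\approx\sum v_jv_j^* .
\]
So we may arrange that $T^*T\ge p-(\kappa-\kappa_1)$ and $\|x-T\|\le\sqrt{\kappa_0}$.

Represent $\cB$ faithfully on a Hilbert space. For $\xi$ in the range of $a$ we have $\langle p\xi,\xi\rangle\ge\kappa\|\xi\|^2$. Hence $\|T\xi\|\ge\sqrt{\kappa_1}\|\xi\|$, and so $\|x\xi\|\ge(\sqrt{\kappa_1}-\sqrt{\kappa_0})\|\xi\|$. This says that $ax^*xa\ge(\sqrt{\kappa_1}-\sqrt{\kappa_0})^2a^2$ in $A$. Therefore $a\precsim x^*x\sim xx^*\precsim b$.
\end{proof}

The following is a variant of a result of Cuntz and Pedersen \cite{CP}. It allows $T(B)=\varnothing$.

\begin{lemma}\label{cp}
Let $B$ be a unital $C^*$-algebra and $p,q\in B_+$. Suppose that $q$ is full and $\tau(p)<\tau(q)$ for all $\tau\in T(B)$. For every $\mu>1$ there are finitely many $z_j\in B$ with $p\le\sum z_j^*z_j$ and $\sum z_jz_j^*\le\mu q$.
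\end{lemma}

\begin{proof}
Write $c\preccurlyeq c'$ if there are finitely many $z_j$ with $c\le\sum z_j^*z_j$ and $\sum z_jz_j^*\le c'$. This relation respects sums and positive multiples. Suppose that $(x_i)$ witnesses $c\preccurlyeq t$, that $(y_j)$ witnesses $t\preccurlyeq c'$, and that $t$ is invertible. Then $(y_jt^{-1/2}x_i)$ witnesses $c\preccurlyeq c'$.

The finite sums $\sum(x_j^*x_j-x_jx_j^*)$ form a real subspace $B_0$ of the self-adjoint part of $B$. The set $q-p+B_0$ meets the open cone of positive invertible elements, since otherwise Hahn--Banach separation gives a tracial state with $\tau(q-p)\le0$. So there are $x_j$ with
\[
p+\sum x_jx_j^*\le q+r,\qquad\text{where } r=\sum x_j^*x_j .
\]
Adding the element $1$ to the list $(x_j)$, we may assume that $r$ is invertible.

For $c\ge0$, the elements $(c+p)^{1/2}$ and $x_j$ witness $c+p+r\preccurlyeq c+q+r$. Iterating gives $np+r\preccurlyeq nq+r$ for all $n$. By fullness, $1=\sum a_i^*qa_i$ for some $a_i$. The elements $\|r\|^{1/2}q^{1/2}a_i$ witness $r\preccurlyeq Mq$ for some constant $M$. Hence $p\preccurlyeq(1+M/n)q$ for all $n$.
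\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1) and (2)]
Let $B=A/I$, where $I=0$ in case (1). Let $a,b\in M_\infty(B)_+$ satisfy the trace inequality, with $b$ $E$-full in case (1) and full in case (2). By Lemma \ref{dense}(1) we may replace $A$ by a matrix algebra over it, and so assume that $a,b\in B$ and $\|b\|\le1$. In both cases $b$ is full, by Lemma \ref{powers}.

Fix $\eps>0$. Put $a'=(a-\eps)_+$ and $p=\min(a/\eps,1)$, so that $pa'=a'$. The elements $q_k=(1-1/k)b^{1/k}$ increase with $k$, and
\[
\tau(p)\le d_\tau(a)<d_\tau(b)=\sup_k\tau(q_k)\qquad(\tau\in T(B)).
\]
By compactness, some $k\ge2$ satisfies $\tau(p)<\tau(q_k)$ for all $\tau$. Lemma \ref{cp} now gives $z_j\in\overline{bB}$ and $\kappa$ with
\[
p\le\sum z_j^*z_j,\qquad\Big\|\sum z_jz_j^*\Big\|<\kappa<1 .
\]

We claim that $c=(\sum z_j^*z_j-\kappa)_+\precsim b$. In case (1) this is Proposition \ref{core}. In case (2), note first that $b$ has a full positive lift $b_1$. Indeed, if $b_0$ is any positive lift, then $1=\sum x_k^*b_0x_k+i$ for some $x_k\in A$ and $i\in I$, and we take $b_1=b_0+|i|$. Lift the row $(z_j)$ to a row $(\tilde z_j)$ of the same norm. Apply Proposition \ref{core} to this row and to the full element $b_1+\sum\tilde z_j\tilde z_j^*$. In the quotient we obtain $c\precsim b+\sum z_jz_j^*\precsim b$, as claimed.

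Finally, $a'ca'\ge a'(p-\kappa)a'=(1-\kappa)a'^2$. So $(a-\eps)_+\precsim c\precsim b$ for every $\eps>0$, and hence $a\precsim b$.
\end{proof}

\section{Proof of Theorem \ref{C}(3)}

Assume that every nonzero element of $A_+$ is $E$-full. Then $A$ is simple by Lemma \ref{powers}. It is infinite-dimensional because the $u_g$ are linearly independent. A nonzero positive matrix has a nonzero diagonal entry, so it too is $E$-full. By part (1), $A$ has strict comparison by traces. Hence its Cuntz semigroup is almost unperforated. If $T(A)=\varnothing$, then $1\precsim b$ for all nonzero $b\ge0$, so $A$ is purely infinite.

Fix a free ultrafilter $\cU$ on $\mathbb N$.

\subsection*{Almost divisibility and stable rank one}

\begin{lemma}\label{commute}
For every $b\in A_+$ there is a unital $*$-homomorphism $C^*_r(\mathbb F_2)\to A^\cU\cap\{b\}'$.
\end{lemma}

\begin{proof}
Let $0<\eps<1$. Choose nonzero continuous functions $f_1,\dots,f_m\ge0$ on the spectrum of $b$, and real numbers $\mu_j$, such that $\sum f_j^2=1$ and $|t-\mu_j|\le\eps$ on the support of $f_j$. By Lemma \ref{dense}(2), choose $v_j\in\overline{f_j(b)A}$ with $s_j=E(v_j^*v_j)$ invertible, so close to $f_j(b)$ that
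\[
\Big\|\sum v_jv_j^*-1\Big\|<\eps,\qquad\Big\|\sum(b-\mu_j)v_jv_j^*(b-\mu_j)\Big\|<2\eps^2 .
\]
Note that $v_j^*(b-\mu_j)^2v_j\le\eps^2v_j^*v_j$.

Apply Proposition \ref{semi} with each $s_j$ listed twice, and put $T_k=\sum_jv_jW_{k,j}v_j^*$ for $k=1,2$. Then
\[
T_k^*T_l\approx\delta_{kl}\sum_jv_jv_j^*,\qquad T_k+T_k^*\approx\sum_jv_jy_{k,j}v_j^*\in A .
\]
Moreover $bT_k-T_kb=X-X'$, where
\[
X=\sum_j(b-\mu_j)v_jW_{k,j}v_j^*,\qquad X'=\sum_jv_jW_{k,j}v_j^*(b-\mu_j).
\]
These operators satisfy
\begin{gather*}
X^*X\approx\sum_jv_j\Phi_{k,j}\big(E(v_j^*(b-\mu_j)^2v_j)\big)v_j^*\le\eps^2\sum_jv_jv_j^*,\\
X'^*X'\approx\sum_j(b-\mu_j)v_jv_j^*(b-\mu_j).
\end{gather*}
So we may arrange that $\|bT_k-T_kb\|\le4\eps$.

Letting $\eps\to0$, we obtain isometries $T_1,T_2\in\cB^\cU$ with orthogonal ranges, which commute with $b$ and satisfy $T_k+T_k^*\in A^\cU$. The Cuntz--Toeplitz algebra $C^*(\ell_1,\ell_2)$ on the full Fock space is universal for such pairs of isometries. Hence we get a unital $*$-homomorphism
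\[
C^*(1,\ell_1+\ell_1^*,\ell_2+\ell_2^*)\to A^\cU\cap\{b\}' .
\]
Its domain is the reduced free product of two copies of $C[-2,2]$ with the semicircle law \cite{VDN}. Each copy contains a Haar unitary, so the domain contains $C^*_r(\mathbb F_2)$ unitally.
\end{proof}

For almost divisibility it suffices, given $b\in M_n(A)_+$, $\eps>0$ and $N\in\mathbb N$, to find $c'\in M_n(A)_+$ with
\[
c'\otimes1_N\precsim b,\qquad(b-\eps)_+\precsim c'\otimes1_{N+1}.
\]
By Lemma \ref{dense}(1) we may take $n=1$. Choose a positive function $h$ of a generator of $\mathbb F_2$ with $1/(N+1)<d_\tau(h)<1/N$. Strict comparison in $C^*_r(\mathbb F_2)$ \cite{AGKP} gives $h\otimes1_N\precsim1\precsim h\otimes1_{N+1}$.

Let $\pi$ be the homomorphism of Lemma \ref{commute}, and put $c=b\pi(h)\ge0$. Then $c\otimes1_N\precsim b\precsim c\otimes1_{N+1}$ in $A^\cU$. So there are $\delta>0$ and matrices $r,r'$ over $A^\cU$ with
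\[
\|r^*((c-\delta)_+\otimes1_{N+1})r-b\|<\eps,\qquad\|r'^*br'-c\otimes1_N\|<\delta .
\]
Both inequalities hold at some coordinate $k$ of representing sequences, with $c_k\ge0$. Recall that $\|x-y\|<\delta$ implies $(x-\delta)_+\precsim y$ for positive $x,y$. Hence $c'=(c_k-\delta)_+$ works, which proves (R1).

By Lin's theorem \cite{Lin}, a separable simple stably finite $C^*$-algebra with almost unperforated and almost divisible Cuntz semigroup has stable rank one. If $T(A)\ne\varnothing$, then $A$ is stably finite. This completes the proof of (R2).

\subsection*{Complete selflessness}
Suppose that $T(A)=\{\tau\}$. The state $\psi(X)=\tau(\langle1,X1\rangle)$ on $\cB$ extends $\tau=\tau\circ E$, and its GNS representation is faithful. By \cite[Theorem 13]{Oz}, $(A,\tau)$ is completely selfless provided that there is an isometry $T\in\cB^\cU$ with
\begin{equation}\label{ozawa}
T+T^*\in A^\cU,\qquad T^*aT=\tau(a)1,\qquad\psi^\cU(aTT^*a^*)=0\qquad(a\in A).
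\end{equation}

We use the Dixmier property \cite{HZ}: given finitely many elements $a$ of a simple unital algebra with unique trace $\tau$, a single average of unitary conjugations brings each $a$ arbitrarily close to $\tau(a)1$. We first solve the problem up to an error of small trace and then repair the error by excision. This last idea comes from Robert \cite{Ro2}.

Fix $0<\eps<1$ and a finite set $\mathcal G$ of self-adjoint elements of trace zero.

\smallskip
\emph{Step 1: excision.} Every state of a simple, unital, infinite-dimensional $C^*$-algebra can be excised \cite{AAP}. So there is $d\in A_+$ of norm one with $\|dad\|\le\eps/4$ for $a\in\mathcal G$. Choose $Y\in\overline{(d-\frac12)_+A}$ with $E(Y^*Y)=1$. Then $Y=df(d)Y$ for a continuous function $f$ with $|f|\le2$. Hence
\[
\|E(Y^*aY)\|\le\eps\qquad(a\in\mathcal G).
\]

\smallskip
\emph{Step 2: averaging in trace.} Let $\delta>0$. Choose unitaries $w_1,\dots,w_m$ with $\|\avg_jw_j^*aw_j\|<\delta$ for $a\in\mathcal G$. For $g_1,\dots,g_n\in Q$ and $\zeta\in\{\pm1\}^{m\times n}$ put
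\[
z_\zeta=(mn)^{-1/2}\sum_{j,k}\zeta_{jk}w_ju_{g_k},\qquad\text{so that}\qquad\avg_\zeta z_\zeta z_\zeta^*=1 .
\]
Expand $E(z_\zeta^*az_\zeta)$ as a sum over pairs $(j,k),(j',k')$. There are three kinds of terms.
\begin{itemize}
\item The terms with $k\ne k'$ have total norm less than $\delta$ for a suitable choice of the $g_k$, by Lemma \ref{limits}.
\item The sum of the terms with $(j,k)=(j',k')$ has norm less than $\delta$.
\item The sum $X_\zeta$ of the remaining terms satisfies $\avg_\zeta\tau(X_\zeta^*X_\zeta)\le2\|a\|^2/n$, because the functions $\zeta_{jk}\zeta_{j'k}$ with $j<j'$ are orthonormal.
\end{itemize}
Put
\[
e_\zeta=\delta+\sum_{a\in\mathcal G}|E(z_\zeta^*az_\zeta)|\in D,\qquad\bar e=\avg_\zeta e_\zeta .
\]
Taking $\delta$ small and $n$ large, we obtain $\tau(\bar e)<\eps^2/\|Y\|^2$. By the Dixmier property there is then a finite family of unitaries $w$ with $\|\avg_ww\bar ew^*\|<\eps^2/\|Y\|^2$.

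\smallskip
\emph{Step 3: repair.} For $g\in Q$ consider the finite family
\[
v=z_\zeta\pm\eps^{-1/2}Yu_gwe_\zeta^{1/2},
\]
indexed by $\zeta$, $w$ and the sign. For every $g$,
\[
\Big\|\avg_vvv^*-1\Big\|=\eps^{-1}\Big\|Yu_g\Big(\avg_ww\bar ew^*\Big)u_g^*Y^*\Big\|<\eps .
\]
Let $g\to\infty$ along the sequence of Lemma \ref{limits}. For $a\in\mathcal G\cup\{1\}$ we get
\[
E(v^*av)=E(z_\zeta^*az_\zeta)+\eps^{-1}e_\zeta^{1/2}E\big(w^*u_g^*E(Y^*aY)u_gw\big)e_\zeta^{1/2}+o(1).
\]
Since $e_\zeta\ge\delta$, we can fix $g$ so that every $v$ satisfies $E(v^*v)\ge e_\zeta/(2\eps)$ and $\pm E(v^*av)\le3e_\zeta$ for $a\in\mathcal G$. Thus $s_v=E(v^*v)$ is invertible and
\[
\pm E(v^*av)\le6\eps s_v\qquad(a\in\mathcal G).
\]

\smallskip
\emph{Step 4: the isometry.} Apply Proposition \ref{semi} to the $s_v$. The last inequality gives $\|\Phi_v(E(v^*av))\|\le6\eps$ for $a\in\mathcal G$. Let $M$ be the size of the family, and put $T=M^{-1/2}\sum_vvW_vv^*$. For $a\in\mathcal G\cup\{1\}$,
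\[
T^*aT\approx\avg_vv\,\Phi_v(E(v^*av))\,v^*,\qquad P_{\{1\}}aT\approx0,\qquad T+T^*\approx M^{-1/2}\sum_vvy_vv^*\in A .
\]
So we may arrange that $\|T^*T-1\|\le2\eps$, that $\|T^*aT\|\le13\eps$ for $a\in\mathcal G$, and that the last two errors are at most $\eps$. Note that $\psi(aTT^*a^*)\le\|P_{\{1\}}aT\|^2$.

Now let $\eps\to0$, and let $\mathcal G$ increase to a set with dense span in $\ker\tau$. The resulting sequence defines an isometry satisfying \eqref{ozawa}. This proves (R3) and completes the proof of Theorem \ref{C}. \qed

\section{Proof of Theorem \ref{B}}

By Theorem \ref{C}(3), it suffices to show that each nonzero positive $b\in C(X)\rtimes_rQ$ is $E$-full. As $E$ is faithful, we may scale $b$ so that $f=E(b)$ satisfies $f(x_0)>2$ at some point $x_0$. Choose $b_0$, supported in a finite symmetric set $F\ni1$, with $E(b_0)=f$ and $\|b-b_0\|<1$.

Let $F_0=\{g\in F:gx_0=x_0\}$. Choose an open set $V\ni x_0$ on which $f>2$, such that $gV\cap V=\varnothing$ for $g\in F\setminus F_0$. Let $\Sigma\subset Q$ be a maximal set such that $s's^{-1}\notin F_0$ for distinct $s,s'\in\Sigma$. Then $Q=F_0\Sigma$.

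The sets $s^{-1}V$ with $s\in\Sigma$ cover $X$. Indeed, $V'=\bigcap_{g\in F_0}gV$ is a neighbourhood of $x_0$. By minimality, for each $x\in X$ there are $g\in F_0$ and $s\in\Sigma$ with $gsx\in V'$, and then $sx\in V$.

Choose finitely many continuous functions $c_s\ge0$ ($s\in\Sigma$), supported in $s^{-1}V$, with $\sum c_s^2=1$. Put $v=\sum u_sc_s$, so that $E(v^*v)=1$. For $s\ne s'$, the term $c_{s'}E(u_{s'}^*b_0u_s)c_s$ vanishes unless $s's^{-1}\in F$. In that case $s's^{-1}\in F\setminus F_0$, so $c_sc_{s'}=0$ and the term vanishes anyway. Hence
\[
E(v^*b_0v)(x)=\sum_sc_s(x)^2f(sx)\ge2\qquad(x\in X),
\]
and therefore $E(v^*bv)\ge1$. \qed

\section{Proof of Theorem \ref{A}}

Let $\Gamma\le\GL_d(K)$ be nonamenable, with $K$ algebraically closed, and let $R$ be its amenable radical. We use the Tits alternative \cite{Ti}: a linear group without nonabelian free subgroups is solvable-by-(locally finite), and it is virtually solvable in characteristic zero.

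Let $V$ be the direct sum of the composition factors of the $\Gamma$-module $K^d$, and let $U$ be the kernel of $\Gamma\to\GL(V)$. Then
\begin{equation}\label{unip}
(x_1-1)\cdots(x_d-1)=0\qquad(x_1,\dots,x_d\in U).
\end{equation}
In particular $U$ is nilpotent, so $U\le R$.

\begin{lemma}\label{structure}
The group $\Gamma/R$ is linear. There is a free subgroup $\Lambda\le\Gamma$ of rank two such that $r^{-1}\gamma^{-1}r\gamma\in U$ for all $r\in R$ and $\gamma\in\Lambda$.
\end{lemma}

\begin{proof}
Put $\bar\Gamma=\Gamma/U\le\GL(V)$. Its amenable radical is $\bar R=R/U$. Let $G$ be the Zariski closure of $\bar\Gamma$, and let $\Delta$ be the centralizer of $\bar R$ in $\bar\Gamma$. We first show that $\bar\Gamma/\Delta$ is amenable.

The linear group $\bar R$ has a largest solvable normal subgroup, by Zassenhaus's theorem. Let $\mathbf T$ be the identity component of the Zariski closure of that subgroup. It is normal in $G$. Since $V$ is a faithful semisimple $G$-module, the unipotent radical of $\mathbf T$ is trivial. So $\mathbf T$ is a torus, and $G^\circ$ centralizes it. Put $R_0=\bar R\cap G^\circ$. By the Tits alternative, $R_0/(R_0\cap\mathbf T)$ is periodic, and it is finite in characteristic zero.

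By Clifford's theorem, the $K$-span of $R_0$ in $\operatorname{End}(V)$ is a product of matrix algebras. Let $\Gamma_1\le\bar\Gamma$ be the finite-index subgroup whose conjugation action preserves each factor and is trivial on the finite group $\bar R/R_0$. Fix a factor $M_m(K)$, with corresponding representation $\rho$ of $R_0$. The group $\rho(R_0\cap\mathbf T)$ is central, hence scalar. Therefore
\[
\Pi=\big(K^\times\rho(R_0)\big)\cap\mathrm{SL}_m(K)
\]
is periodic, and finite in characteristic zero. It spans $M_m(K)$ and is invariant under $\Gamma_1$.

In characteristic zero it follows that $\Gamma_1$ acts on $M_m(K)$ through a finite group. In characteristic $p$, all elements of $\Pi$ have trace in $\overline{\mathbb F}_p$. Choose a basis of $M_m(K)$ inside $\Pi$. Since the trace form is nondegenerate, every element of $\Pi$ has coordinates in $\overline{\mathbb F}_p$. So $\Gamma_1$ acts on $M_m(K)$ through a subgroup of the locally finite group $\GL_{m^2}(\overline{\mathbb F}_p)$.

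Thus, if $\Gamma_2$ is the centralizer of $R_0$ in $\Gamma_1$, then $\Gamma_1/\Gamma_2$ is locally finite. Elements of $\Gamma_2$ induce automorphisms of $\bar R$ that are trivial on $R_0$ and on $\bar R/R_0$. Such automorphisms have the form $r\mapsto rc(r)$ with $c(r)$ in the centre of $R_0$, and so they commute with each other. Hence $\Gamma_2/(\Gamma_2\cap\Delta)$ is abelian, and $\bar\Gamma/\Delta$ is amenable.

It follows that the preimage of $\Delta$ in $\Gamma$ is nonamenable. By the Tits alternative it contains the required $\Lambda$.

Finally, let $H\lhd G$ be the Zariski closure of $\bar R$. Since $\Delta$ centralizes $H$, the group $\Delta\cap H$ is abelian. Thus $\bar\Gamma\cap H$ is amenable, and so it equals $\bar R$. Hence $\Gamma/R$ embeds in the linear algebraic group $G/H$.
\end{proof}

The group $Q=\Gamma/R$ is now a nontrivial linear group with trivial amenable radical. It has PHP by \cite{Vi}. Let $A=C^*_r(\Gamma,\sigma)$, with $\sigma$ normalized, canonical unitaries $\lambda(\gamma)$ and canonical trace $\tau_0$. Then $A$ is a $Q$-system. Here $D$ is generated by $\lambda(R)$, $E$ is the canonical expectation, and $u_g=\lambda(\tilde g)$ for coset representatives $\tilde g$ with $\tilde1=1$.

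Let $\Lambda_k$ be the ball of radius $k$ in $\Lambda$ with respect to a free basis.

\begin{lemma}\label{signs}
For each $r\in R$ there is a constant $C$ with the following property. For all $k\ge1$, all $Z\subset\Lambda_k$, and independent uniform signs $\zeta_\gamma$,
\[
\mathbb E\,\Big\|\sum_{\gamma\in Z}\zeta_\gamma\lambda(\gamma)^*\lambda(r)\lambda(\gamma)\Big\|\le Ck^C|Z|^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $S_k=\{(r^{-1}\gamma^{-1}r\gamma)^{\pm1}:\gamma\in\Lambda_k\}\subset U$. We first bound the size of the product set $S_k^M$.

Let $\theta_1,\dots,\theta_\nu\in K$ be the matrix entries of $r$, of the two generators of $\Lambda$, and of their inverses. Elements of $S_k$ are words of length at most $2k+2$ in these six matrices. By \eqref{unip}, for $x_1,\dots,x_M\in S_k$,
\[
x_1\cdots x_M=\sum_{j<d}\ \sum_{i_1<\dots<i_j}(x_{i_1}-1)\cdots(x_{i_j}-1).
\]
This is a signed sum of at most $(2M+1)^d$ words of length at most $L=d(2k+2)$. So each of its entries is an integer combination of the monomials of degree at most $L$ in the $\theta_i$, with coefficients of absolute value at most $(2M+1)^dd^L$. There are at most $(L+1)^\nu$ such monomials. Therefore
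\[
\log|S_k^M|\le d^2(L+1)^\nu\log\big(2(2M+1)^dd^L+1\big)=O\big(k^\nu(k+\log M)\big).
\]
Taking $m=k^{\nu+1}$, we get $|S_k^{2m}|^{1/(4m)}\le C_0$ with $C_0$ independent of $k$.

Let $X$ be the sum in the statement, multiplied on the left by $\lambda(r)^*$. Then $X=\sum\zeta_\gamma w_\gamma$, where each unitary $w_\gamma$ is a scalar multiple of an element of $\lambda(S_k)$. The Fourier coefficients of $(X^*X)^m$ are supported in $S_k^{2m}$. Bounding the operator norm by their $\ell^1$-norm and using Cauchy--Schwarz gives
\[
\|X\|^{4m}=\|(X^*X)^m\|^2\le|S_k^{2m}|\,\tau_0\big((X^*X)^{2m}\big).
\]
In the expectation of the last trace, only those $4m$-tuples from $Z$ survive in which each element occurs an even number of times. There are at most $(4m-1)!!\,|Z|^{2m}\le(4m|Z|)^{2m}$ of them, and each contributes at most $1$ in absolute value. Hence $\mathbb E\|X\|\le C_0(4m|Z|)^{1/2}$.
\end{proof}

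\begin{prop}\label{fullE}
Every full element $b\in M_n(A)_+$ is $E$-full.
\end{prop}

\begin{proof}
Choose columns $v_1,\dots,v_m\in A^n$ with $\sum v_j^*bv_j=1$. Choose a finite symmetric set $F\subset\Gamma$ containing $1$, and elements $a_{ij}\in\operatorname{span}\lambda(F)$, such that
\[
\sum_{i,j}\|a_{ij}-v_i^*bv_j\|<1/4 .
\]

The group $\Lambda\cap R$ is an amenable normal subgroup of $\Lambda$, so it is trivial. Hence for $\gamma\in\Lambda$ and $f\in F$ there is at most one $\gamma'\in\Lambda$ with $\gamma'R=f\gamma R$. A greedy choice gives $Z\subset\Lambda_k$ with $|Z|\ge3^k/|F|$ such that
\[
\gamma'^{-1}f\gamma\notin R\qquad\text{for all }f\in F\text{ and all distinct }\gamma,\gamma'\in Z .
\]

Take independent uniform signs $\zeta_{j\gamma}$, and put
\[
x_j=|Z|^{-1/2}\sum_{\gamma\in Z}\zeta_{j\gamma}\lambda(\gamma),\qquad v=\sum_jv_jx_j .
\]
Since $E(x_j^*x_j)=1$, the maps $a\mapsto E(x_i^*ax_j)$ are contractions. So $E(v^*bv)$ is within $1/4$ of
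\[
\sum_{i,j}E(x_i^*a_{ij}x_j)=\sum_{i,j}\frac1{|Z|}\sum_{\gamma\in Z}\zeta_{i\gamma}\zeta_{j\gamma}\,\lambda(\gamma)^*E(a_{ij})\lambda(\gamma).
\]
The sum of the terms with $i=j$ is within $1/4$ of $1$.

For fixed $i\ne j$, the products $\zeta_{i\gamma}\zeta_{j\gamma}$ are independent uniform signs, and $E(a_{ij})$ is a fixed linear combination of the $\lambda(r)$ with $r\in F\cap R$. By Lemma \ref{signs}, the sum of the terms with $i\ne j$ has expected norm $O(k^C3^{-k/2})$. For large $k$, some choice of signs makes that norm less than $1/4$. Then $\|E(v^*bv)-1\|<3/4$, so $E(v^*bv)$ is invertible.
\end{proof}

By Theorem \ref{C}(2), every nonzero quotient $B$ of $A$ has strict comparison for full elements. If $B$ is simple, it is a $Q$-system by Lemma \ref{powers}. Each nonzero $b\in B_+$ has a full positive lift, as in the proof of Theorem \ref{C}(2). The lift is $E$-full by Proposition \ref{fullE}, and hence so is $b$. By Theorem \ref{C}(3), $B$ satisfies (R). This proves Theorem \ref{A}. \qed

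\section{Linearity and $E$-fullness are needed}\label{sharp}

Let $\Gamma$ be the nonamenable wreath product $\mathbb Z^4\wr\mathbb F_2$. Then $C^*_r(\Gamma)=C(X)\rtimes_r\mathbb F_2$, where $X=(\mathbb T^4)^{\mathbb F_2}$ is the full shift. Let $\xi$ be the external direct sum of two degree-one line bundles over $\mathbb T^2\times\mathbb T^2$. It has rank two and nonzero rational Euler class. Let $p\in M_n(C(X))$ be a projection representing $\xi$ in the coordinate indexed by the identity.

The projection $p$ is full, and $d_\tau(p)=2>d_\tau(1)$ for every tracial state $\tau$. Suppose that $p$ were $E$-full. By approximation, there would be a finitely supported column $v=\sum_{g\in F}u_gv_g$, with $v_g\in C(X)^n$, such that
\[
E(v^*pv)(x)=\sum_{g\in F}\|p(gx)v_g(x)\|^2>0\qquad(x\in X).
\]
The matrix $p(gx)$ depends only on the coordinate $x_{g^{-1}}$. Fixing all coordinates outside $F^{-1}$, we would obtain a nowhere vanishing section of the external direct sum of $|F|$ copies of $\xi$ over $(\mathbb T^4)^{|F|}$. That bundle has nonzero Euler class by the K\"unneth formula, a contradiction.

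So $p$ is not $E$-full, and in particular $1\not\precsim p$. Thus $C^*_r(\mathbb Z^4\wr\mathbb F_2)$ does not have strict comparison for full elements.

\end{document}
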